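\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\M{\mathbb{M}}
\def\A{\mathcal{A}}
\def\tA{\tilde{\mathcal{A}}}
\def\tB{\tilde{\mathcal{B}}}
\def\ba{\boldsymbol{a}}
\def\ga{\gamma}

\begin{document}

\title{Flat functions and the Borel--Ritt--Gevrey theorem\\ in Carleman classes via a Stieltjes integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}{\bf Abstract}\end{center}

J.~Sanz extended Watson's lemma and the Borel--Ritt--Gevrey theorem to Carleman classes whose defining sequence induces a proximate order. We give an elementary, self-contained proof. The flat function in the sector of optimal opening is defined by one explicit integral, and its estimates need only a one-sided bound on the logarithmic derivative of the associated function.\par}

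\section{Introduction}

Let $\M=(M_p)_{p\ge0}$ be a sequence of positive numbers and $S_\ga$ a sector of opening $\pi\ga$. The Carleman class $\tA_\M(S_\ga)$ consists of the holomorphic functions with an asymptotic expansion at $0$ whose $n$-th remainder is bounded by $M_n|z|^n$, up to a geometric factor that may depend on the subsector. The Borel map $\tB$ records the coefficients of the expansion, and the functions in its kernel are called flat. For $M_p=p!^{\alpha}$, this map is injective exactly when $\ga>\alpha$ (Watson's lemma), and surjective exactly when $\ga\le\alpha$ (the Borel--Ritt--Gevrey theorem).

J.~Sanz~\cite[Thm.~4.7, Cor.~4.12, Thm.~6.1]{Sanz} proved that both statements persist, with an index $\omega(\M)$ in place of $\alpha$, whenever $\M$ is strongly regular and $d(t)=\log M(t)/\log t$ is a proximate order. Here $M(t)=\sup_p\log(t^p/M_p)$. The heart of the matter is to find a flat function of the right size in the sector of limit opening $\pi\omega(\M)$. Our purpose is to prove these results using only dominated convergence and basic complex analysis.

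We first review the earlier proofs. The one in~\cite{Sanz} rests on three results from L.~S.~Maergoiz's theory of analytic proximate orders~\cite{Maergoiz}. It also uses B.~I.~Korenbljum's quasianalyticity criterion~\cite{Korenbljum}, a theorem of H.~Komatsu on entire functions~\cite{Komatsu} and, for the failure of surjectivity, a generalized Borel transform. The last tool can be dispensed with, because J.~Jim\'enez-Garrido, Sanz and G.~Schindl showed that $\tB$ is never bijective~\cite[Thm.~3.17]{JSS19}. More direct constructions of flat functions, by V.~Thilliez~\cite{Thilliez} and by the three authors just named with I.~Miguel-Cantero~\cite{JMSS}, take a Poisson integral of $M(t)$. They work only below the limit opening, at which that integral diverges already for Gevrey sequences. At the limit opening, the treatments known to us, including~\cite[Thm.~4.24]{JSS19}, still depend on Maergoiz's functions.

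We apply an integral transform to $\log(1+M(t))$ instead. Put
\begin{equation}\label{eqV}
V(z)=\exp\int_0^\infty\frac{d\log(1+M(t))}{1+(t/z)^{1/\ga}},\qquad z\in S_\ga .
\end{equation}
The real part of this integral shows that $|V(z)|$ is comparable to $1+M(|z|)$. Its imaginary part shows that $|\arg V(z)|\le|\arg z|/\ga+o(1)$, provided that $\limsup tM'(t)/M(t)\le1/\ga$. So $\Re V$ is comparable to $M$ far out in every proper subsector, and $\exp(-V(1/z))$ is the required flat function. This computation, Lemma~\ref{lemV}, replaces the theory of proximate orders, and it treats all openings at once. Since it needs only an upper bound, it also yields Thilliez's extension theorem (Remark~\ref{remFinal}).

Formula~\eqref{eqV} has classical models: the exponential representation of functions with positive imaginary part~\cite{AD}, and the holomorphic versions of regularly varying functions that go back to N.~G.~de Bruijn (see~\cite{deBruijn} and~\cite[Ch.~7]{BGT}). The remaining steps are known arguments, which we write out in full. Uniqueness is Watson's argument, in Phragm\'en--Lindel\"of form. Surjectivity comes from J.-P.~Ramis's truncated Laplace transform~\cite{Ramis,Balser}, adapted to general kernels in~\cite{LMS,Sanz}, with the moments bounded directly as in~\cite{JMSS}. The idea of disproving surjectivity with the geometric series is from~\cite{JSS19}. No result of these works is used without proof. Sanz's results appear below as Corollary~\ref{corWatson} and Theorem~\ref{thBRG}.

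\section{Preliminaries}

\subsection{Asymptotic expansions and ultraholomorphic classes}

We write $\N_0=\{0,1,2,\dots\}$, and $S_\ga=\{z:|\arg z|<\pi\ga/2\}$ in the Riemann surface of the logarithm. A function $f$ holomorphic in $S_\ga$ belongs to $\tA_\M(S_\ga)$ if there is a sequence $\ba=(a_p)_{p\in\N_0}$ with the following property: for all $\beta\in(0,\ga)$ and $r>0$ there are $C,A>0$ such that
\begin{equation}\label{eqAsym}
\Big|f(z)-\sum_{p<n}\frac{a_p}{p!}z^p\Big|\le CA^nM_n|z|^n,\qquad n\in\N_0,
\end{equation}
whenever $z\in S_\beta$ and $|z|<r$. The sequence $\tB(f):=\ba$ is unique. It lies in $\Lambda_\M=\bigcup_{A>0}\Lambda_{\M,A}$, where $\Lambda_{\M,A}$ is the space of sequences with
$$|\ba|_{\M,A}:=\sup_p\frac{|a_p|}{A^pp!M_p}<\infty.$$
Similarly, $\A_\M(S_\ga)=\bigcup_{A>0}\A_{\M,A}(S_\ga)$, where $\A_{\M,A}(S_\ga)$ is the space of holomorphic functions with
$$\|f\|_{\M,A}:=\sup_{z\in S_\ga,\,n\in\N_0}\frac{|f^{(n)}(z)|}{A^nn!M_n}<\infty.$$
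A function is \emph{flat} if $\tB(f)=0$, and a class is \emph{quasianalytic} if its only flat element is $0$. Following~\cite{Sanz}, we set
$$\omega(\M):=\inf\{\ga>0:\A_\M(S_\ga)\text{ is quasianalytic}\}.$$

\begin{lemma}\label{lemClasses}
{\rm(i)} $\A_\M(S_\ga)\subset\tA_\M(S_\ga)$.

{\rm(ii)} Given $0<\ga<\beta$, there is $k\ge1$ such that every holomorphic $f$ satisfying \eqref{eqAsym} in all of $S_\beta$ has $\|f\|_{\M,kA}\le C$ in $S_\ga$.
\end{lemma}

\begin{proof}
(i) All derivatives of $f$ are bounded, so each has a limit at the vertex. Apply Taylor's formula on the segment from $0$ to $z$.

(ii) Choose $\delta\in(0,1)$ so that the disc $|\zeta-z|\le\delta|z|$ lies in $S_\beta$ for all $z\in S_\ga$. Cauchy's estimate for the $n$-th derivative of the remainder in \eqref{eqAsym} gives the claim with $k=(1+\delta)/\delta$.
\end{proof}

\subsection{Sequences and associated functions}

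Throughout the paper we assume that $M_0=1$, that the quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity, and that $\M$ has \emph{moderate growth}: $M_{p+q}\le H^{p+q}M_pM_q$ for some $H>1$ and all $p,q$. Every strongly regular sequence has these properties. (Its remaining defining condition requires $\sum_p1/((p+1)m_p)<\infty$, which forces $m_p\to\infty$.)

By the definition of $M(t)$,
\begin{equation}\label{eqInf}
e^{-M(t)}=\inf_{p\in\N_0}M_pt^{-p},\qquad t>0.
\end{equation}
Let $\nu(t)$ be the number of indices $j$ with $m_j\le t$. Since $t^p/M_p=\prod_{j<p}(t/m_j)$, we have
\begin{equation}\label{eqNu}
M(t)=\sum_{m_j\le t}\log\frac{t}{m_j}=\int_0^t\nu(s)\frac{ds}{s},\qquad e^{-M(m_p)}=\frac{M_p}{m_p^p}.
\end{equation}

A \emph{proximate order} is a nonnegative, continuous and piecewise $C^1$ function $\rho(t)$, defined for large $t$, which has a finite limit at infinity and satisfies $t\rho'(t)\log t\to0$. The next two facts are well known (cf.~\cite{Komatsu,Sanz,JSS17}).

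\begin{lemma}\label{lemM}
{\rm(i)} For every $\lambda>0$ there is $K>0$ such that $\lambda M(t)\le M(Kt)$ for all $t>0$.

{\rm(ii)} If $d(t)=\log M(t)/\log t$ is a proximate order with limit $\rho$, then $\rho>0$ and $\nu(t)/M(t)\to\rho$.
\end{lemma}

\begin{proof}
Moderate growth gives $(t^p/M_p)^2\le(Ht)^{2p}/M_{2p}$, so $2M(t)\le M(Ht)$. Hence $2^jM(t)\le M(H^jt)$ for every $j$. This proves (i), and shows that $\rho\ge\log2/\log H$ in (ii). Finally, by \eqref{eqNu}, $td'(t)\log t=\nu(t)/M(t)-d(t)$ for large $t$ outside the sequence $(m_p)$, and $\nu$ is right-continuous.
\end{proof}

For our constructions we shall need only the one-sided condition
\begin{equation}\tag{$U_\ga$}
\limsup_{t\to\infty}\frac{\nu(t)}{M(t)}\le\frac1\ga .
\end{equation}
In the situation of Lemma~\ref{lemM}(ii), it holds for every $\ga\le1/\rho$.

\section{Quasianalyticity in wide sectors}

\begin{prop}\label{propUniq}
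If $d(t)\to\rho>0$ and $\ga>1/\rho$, then $\tA_\M(S_\ga)$ is quasianalytic.
\end{prop}

\begin{proof}
Let $F$ be flat and fix $\beta\in(1/\rho,\ga)$. For $\Re w\ge0$, the point $(1+w)^{-\beta}$ lies in $S_\beta$ and has modulus at most $1$. By \eqref{eqAsym} and \eqref{eqInf}, the function $\Phi(w)=F((1+w)^{-\beta})$ satisfies
$$|\Phi(w)|\le C\exp\big(-M(|1+w|^\beta/A)\big),\qquad\Re w\ge0 .$$
Since $\beta\rho>1$, we have $M(|1+w|^\beta/A)/|w|\to\infty$. So, for each $\lambda>0$, the function $e^{\lambda w}\Phi(w)$ tends to $0$ at infinity in this half-plane, and is bounded by $C$ on the imaginary axis. The maximum principle gives $|\Phi(w)|\le Ce^{-\lambda\Re w}$. Letting $\lambda\to\infty$, we get $\Phi=0$, and hence $F=0$.
\end{proof}

\section{Flat functions via a Stieltjes integral}

Assume $(U_\ga)$. The function $\eta(t)=\nu(t)/(1+M(t))$ is nonnegative and bounded, it vanishes for $t<m_0$, and $\limsup_{t\to\infty}\eta(t)\le1/\ga$. By \eqref{eqNu},
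\begin{equation}\label{eqEta}
\log(1+M(r))=\int_0^r\eta(t)\frac{dt}{t}.
\end{equation}
Thus the function in \eqref{eqV} is $V=e^L$, where
$$L(z)=\int_0^\infty\frac{\eta(t)}{1+(t/z)^{1/\ga}}\,\frac{dt}{t},\qquad z\in S_\ga .$$
As $\Re (t/z)^{1/\ga}>0$, the denominator has modulus at least $(t/|z|)^{1/\ga}$. So the integral converges locally uniformly, and $V$ is holomorphic in $S_\ga$ and positive on $(0,\infty)$.

\begin{lemma}\label{lemV}
Assume $(U_\ga)$.

{\rm(i)} There is $C_0>0$ such that $|V(z)|\le C_0(1+M(|z|))$ in $S_\ga$.

{\rm(ii)} For each $\beta\in(0,\ga)$ there are $c_1,C_1>0$ such that $\Re V(z)\ge c_1M(|z|)-C_1$ in $S_\beta$.
\end{lemma}

\begin{proof}
Write $r=|z|$ and $\varphi=(\arg z)/\ga$, so that $|\varphi|<\pi/2$. Put $\eta_r(s)=\ga\,\eta(rs^\ga)$ and $B=\ga\sup\eta$. The substitution $t=rs^\ga$ gives
$$L(z)=\int_0^\infty\frac{\eta_r(s)}{1+se^{-i\varphi}}\,\frac{ds}{s},\qquad
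\log(1+M(r))=\int_0^1\eta_r(s)\frac{ds}{s}.$$
Since $|1+se^{-i\varphi}|^2\ge1+s^2$, we obtain by subtraction
\begin{equation}\label{eqMod}
\big|L(z)-\log(1+M(r))\big|\le\int_0^1\frac{B\,ds}{|1+se^{-i\varphi}|}+\int_1^\infty\frac{B\,ds}{s\,|1+se^{-i\varphi}|}\le2B .
\end{equation}
This proves (i). Next,
$$\Im L(z)=\int_0^\infty\eta_r(s)\,\frac{\sin\varphi}{|1+se^{i\varphi}|^2}\,ds .$$
The fraction is the derivative of $\arg(1+se^{i\varphi})$ with respect to $s$. It has constant sign, and its integral is $\varphi$. As $0\le\eta_r\le1+(\eta_r-1)^+$, it follows that
\begin{equation}\label{eqArg}
|\Im L(z)|\le|\varphi|+\int_0^\infty\frac{(\eta_r(s)-1)^+}{1+s^2}\,ds .
\end{equation}
The last integral tends to $0$ as $r\to\infty$, by $(U_\ga)$ and dominated convergence. In $S_\beta$ we have $|\varphi|<\pi\beta/(2\ga)<\pi/2$. So there are $\psi<\pi/2$ and $r_0>0$ such that $|\Im L(z)|\le\psi$ for $z\in S_\beta$, $r\ge r_0$. For these $z$, \eqref{eqMod} gives
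$$\Re V(z)=e^{\Re L(z)}\cos\Im L(z)\ge e^{-2B}(\cos\psi)\,M(r).$$
For $r\le r_0$, both $V$ and $M$ are bounded, and (ii) follows.
\end{proof}

\begin{theo}\label{thFlat}
Assume $(U_\ga)$ and put $E=e^{-V}$. For each $\beta\in(0,\ga)$ there are $C,K>0$ such that
\begin{equation}\label{eqE}
|z|^n|E(z)|\le\frac{CK^nM_n}{1+|z|^2},\qquad z\in S_\beta,\ n\in\N_0 .
\end{equation}
In particular, $G(z)=E(1/z)$ is a flat function in $\tA_\M(S_\ga)$ with no zeros.
\end{theo}

\begin{proof}
By Lemma~\ref{lemM}(i) there is $K$ with $2M(r/K)\le c_1M(r)$ for all $r$. Lemma~\ref{lemV}(ii) then gives $|E(z)|\le e^{C_1}e^{-2M(r/K)}$ in $S_\beta$, where $r=|z|$. By \eqref{eqInf}, one factor $e^{-M(r/K)}$ is at most $K^nM_nr^{-n}$, and the other is at most $\min\{1,K^2M_2r^{-2}\}\le(1+K^2M_2)/(1+r^2)$. This proves \eqref{eqE}, which implies $|G(z)|\le CK^nM_n|z|^n$ in all of $S_\beta$.
\end{proof}

\begin{coro}[Watson's lemma]\label{corWatson}
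Suppose $d(t)$ is a proximate order with limit $\rho$. Then $\omega(\M)=1/\rho$, and $\tA_\M(S_\ga)$ is quasianalytic if and only if $\ga>\omega(\M)$. In particular, $\tA_\M(S_{\omega(\M)})$ contains nontrivial flat functions.
\end{coro}

\begin{proof}
By Lemma~\ref{lemM}(ii), Theorem~\ref{thFlat} applies in $S_{1/\rho}$. The resulting flat function $G$ belongs to $\tA_\M(S_\ga)$ for $\ga\le1/\rho$, and to $\A_\M(S_\ga)$ for $\ga<1/\rho$ by Lemma~\ref{lemClasses}(ii). For $\ga>1/\rho$, both classes are quasianalytic, by Proposition~\ref{propUniq} and Lemma~\ref{lemClasses}(i).
\end{proof}

\begin{rema}
Keep the hypothesis of Corollary~\ref{corWatson}.

(i) Later papers define $\omega(\M)$ as $\liminf\log m_p/\log p$. This gives the same value: Lemma~\ref{lemM}(ii) implies $\log\nu(t)/\log t\to\rho$, and $\nu(m_p/2)\le p<\nu(m_p)$.

(ii) Theorem~4.7 of~\cite{Sanz} asserts that $\exp(-W(1/z))$ is flat for every $W$ in Maergoiz's class. This also follows. By the definition of that class, $W$ is holomorphic in $S_{1/\rho}$, $W(r)/M(r)\to1$, and $W(rz)/W(r)\to z^\rho$ locally uniformly as $r\to\infty$. Hence $\Re W(re^{i\theta})/M(r)\to\cos\rho\theta$ locally uniformly for $|\theta|<\pi/(2\rho)$. So $W$ satisfies Lemma~\ref{lemV}(ii) on every set $\{z\in S_\beta:|z|\ge r_1\}$ with $\beta<1/\rho$ and $r_1>0$. The proof of Theorem~\ref{thFlat} now gives flatness.
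\end{rema}

\section{Moments and the Borel--Ritt--Gevrey theorem. Right inverses}

Under $(U_\ga)$, the moments $\mu_p=\int_0^\infty t^pE(t)\,dt$ are finite, by \eqref{eqE}. We need only a lower bound for them.

\begin{lemma}\label{lemMom}
There are $c,D>0$ such that $\mu_p\ge cD^{-p}M_p$ for all $p\in\N_0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemV}(i) and~\ref{lemM}(i), $V(t)\le C_0+M(K_0t)$ for some $K_0>0$. For $0<t\le m_p/K_0$, \eqref{eqNu} then gives $E(t)\ge e^{-C_0}M_p/m_p^p$. Integrating over this interval,
$$\mu_p\ge\frac{e^{-C_0}m_pM_p}{(p+1)K_0^{p+1}}\ge\frac{e^{-C_0}m_0}{K_0}\,\frac{M_p}{(2K_0)^p}.\qedhere$$
\end{proof}

\begin{theo}\label{thSurj}
If $(U_\ga)$ holds, then $\tB:\tA_\M(S_\ga)\to\Lambda_\M$ is surjective. Moreover, for each $\ga'\in(0,\ga)$ there is $\kappa\ge1$ such that, for every $A>0$, $\tB$ has a continuous linear right inverse $\Lambda_{\M,A}\to\A_{\M,\kappa A}(S_{\ga'})$.
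\end{theo}

\begin{proof}
Let $\ba\in\Lambda_{\M,A}$. Put $b_p=a_p/(p!\,\mu_p)$, $R=1/(2AD)$ and $Q=|\ba|_{\M,A}/c$. By Lemma~\ref{lemMom}, $|b_p|\le Q(2R)^{-p}$. Define $g(u)=\sum_pb_pu^p$ for $0\le u\le R$, and $g(u)=0$ for $u>R$. Then
\begin{equation}\label{eqG}
\Big|g(u)-\sum_{p<n}b_pu^p\Big|\le2Q\Big(\frac uR\Big)^n,\qquad u>0,\ n\in\N_0 .
\end{equation}
Indeed, the difference consists of terms with $p\ge n$ if $u\le R$, and with $p<n$ if $u>R$. In both cases the $p$-th term is at most $Q2^{-p}(u/R)^n$ in modulus.

Now define the holomorphic function
$$f(z)=\frac1z\int_0^\infty E(u/z)\,g(u)\,du,\qquad z\in S_\ga .$$
We have $z^{-1}\int_0^\infty E(u/z)u^p\,du=\mu_pz^p$ in $S_\ga$, because both sides are holomorphic by \eqref{eqE} and they agree for $z>0$. Let $\beta<\ga$ and $z\in S_\beta$, with $\arg z=\theta$. Using \eqref{eqG}, the substitution $u=|z|t$, and \eqref{eqE}, we find
\begin{align*}
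\Big|f(z)-\sum_{p<n}\frac{a_p}{p!}z^p\Big|
&=\Big|\frac1z\int_0^\infty E(u/z)\Big(g(u)-\sum_{p<n}b_pu^p\Big)du\Big|\\
&\le\frac{2Q|z|^n}{R^n}\int_0^\infty t^n|E(te^{-i\theta})|\,dt
\le\pi CQ\,(2DKA)^nM_n|z|^n .
\end{align*}
Hence $f\in\tA_\M(S_\ga)$ and $\tB(f)=\ba$.

For fixed $A$, the map $\ba\mapsto f$ is linear, and $c,C,D,K$ depend on neither $\ba$ nor $A$. The last assertion follows from Lemma~\ref{lemClasses}(ii), with any $\beta\in(\ga',\ga)$.
\end{proof}

\begin{theo}[Generalized Borel--Ritt--Gevrey theorem]\label{thBRG}
Suppose $d(t)$ is a proximate order, and let $\ga>0$. Then $\tB:\tA_\M(S_\ga)\to\Lambda_\M$ is surjective if and only if $\ga\le\omega(\M)$.
\end{theo}

\begin{proof}
If $\ga\le\omega(\M)=1/\rho$, then $(U_\ga)$ holds and Theorem~\ref{thSurj} applies.

Conversely, suppose $\tB$ is surjective. Since $M_p\ge m_0^p$, the sequence $(p!)_p$ lies in $\Lambda_\M$, so some $f\in\tA_\M(S_\ga)$ has the expansion $\sum_pz^p$. For every $n$,
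$$F(z):=(1-z)f(z)-1=(1-z)\Big(f(z)-\sum_{p<n}z^p\Big)-z^n .$$
As $1\le m_0^{-n}M_n$, this shows that $F$ is a flat element of $\tA_\M(S_\ga)$. But $F(1)=-1$, so $\ga\le\omega(\M)$ by Corollary~\ref{corWatson}.
\end{proof}

\begin{rema}\label{remFinal}
(i) Under the same hypothesis, Theorem~\ref{thSurj} provides the right inverses of~\cite[Thm.~6.2(a)]{Sanz} in every sector of opening less than $\pi\omega(\M)$.

(ii) Corollary~\ref{corWatson} and Theorem~\ref{thBRG} are also known when $\M$ merely \emph{admits} a proximate order $\rho(t)\to\rho$, meaning that $(d(t)-\rho(t))\log t$ is bounded for large $t$ (see~\cite[Rem.~4.11(iii)]{Sanz} and~\cite{JSS19}). Our proof covers this case. We still have $d(t)\to\rho>0$. For a large $t_0$, take $\eta(t)=\rho(t)+t\rho'(t)\log t$ when $t\ge t_0$, and $\eta(t)=0$ otherwise. Then $\eta$ is nonnegative and bounded, it tends to $\rho$, and \eqref{eqEta} holds up to a bounded error. For $\ga\le1/\rho$, the only change is a larger constant in \eqref{eqMod}.

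(iii) Thilliez's index $\ga(\M)$ is the supremum of those $\ga$ for which there are numbers $m_p^*$, with $m_p^*/m_p$ bounded above and away from $0$, such that $m_p^*/(p+1)^\ga$ is increasing. The sequence $\M^*$ with quotients $m_p^*$ satisfies our standing assumptions and defines the same classes as $\M$. For $m^*_{p-1}\le t<m^*_p$, \eqref{eqNu} gives $\nu^*(t)=p$ and
$$M^*(t)\ge\sum_{j<p}\log\frac{m^*_{p-1}}{m^*_j}\ge\ga\log\frac{p^p}{p!}\sim\ga p .$$
So $\M^*$ satisfies $(U_\ga)$. Theorem~\ref{thSurj} therefore contains the extension theorem of~\cite{Thilliez} for openings less than $\pi\ga(\M)$. It also gives surjectivity in $\tA_\M(S_{\ga(\M)})$ whenever the supremum is attained, whether or not $\M$ admits a proximate order.
\end{rema}

\end{document}
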